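\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\di{\displaystyle}

\begin{document}
\title{\bf Exact rate of convergence to outgoing viscous shock waves for the barotropic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We determine the rate at which a one-dimensional viscous barotropic gas approaches two viscous shock waves, or one shock wave leaving a wall or a free boundary. For well separated waves of any strength, small smooth localized perturbations decay like $t^{-2}$ once the shocks are shifted by $O(t^{-1})$. Both rates are optimal, and the leading coefficients are periodic in $\ln t$. The proof combines the anti-derivative energy method with the scaling vector field.

\section{Introduction}

In the Lagrangian mass coordinate, the motion of a viscous barotropic gas is governed by
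$$
\left\{
\begin{array}{l}
\di v_t-u_x=0,\\[1mm]
\di u_t+p(v)_x=\Big(\mu(v)\frac{u_x}{v}\Big)_x,
\end{array}
\right.
\eqno(1.1)
$$
where $v>0$ is the specific volume, $u$ the velocity, $p$ the pressure and $\mu$ the viscosity. The initial data satisfy
$$
(v_0,u_0)(x)\rightarrow(v_\pm,u_\pm)\quad\mbox{as }x\rightarrow\pm\infty.
\eqno(1.2)
$$

The stability theory of viscous shock waves for systems began with the energy estimates of \cite{MN}, \cite{KM}, \cite{Go} for the anti-derivative of the perturbation. For (1.1), the restriction on the shock strength was removed in \cite{VY}, \cite{HH}. The rate of convergence to a single shock is well understood. A generic localized perturbation emits a diffusion wave and decays like $t^{-1/2}$ in the maximum norm, see \cite{Liu85}, \cite{MZ}, \cite{LZ}. For $H^2$ perturbations of weak waves in a heat-conducting gas, rates were recently obtained for a shock \cite{CW} and for a rarefaction-contact-shock pattern \cite{Chen}.

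Much less is known when no wave can escape to infinity. This happens in three classical problems. The first is the Cauchy problem whose Riemann solution consists of two shocks. The other two are posed on $x>0$ and have one outgoing shock. Their boundary is either an impermeable wall (a piston of constant velocity),
$$
u|_{x=0}=u_m,
\eqno(1.3)
$$
or a free boundary under a constant outer pressure,
$$
\Big(p(v)-\mu(v)\frac{u_x}{v}\Big)\Big|_{x=0}=p(v_m).
\eqno(1.4)
$$
Convergence to two shocks was proved by Huang and Matsumura \cite{HM} for weak shocks of the full system, by Han, Kang and Kim \cite{HKK} for weak barotropic shocks, by Chang \cite{C2} for separated strong shocks, and by Chang and Zhao \cite{CZ} for a strong and a weak shock with a class of large data. For the wall we refer to Matsumura and Mei \cite{MM} and to \cite{C1}, \cite{HLO}. For the free boundary we refer to Pan, Liu and Nishihara \cite{PLN} and, for the full system, to Huang, Shi and Wang \cite{HSW}. These results give convergence without a rate. To our knowledge the true rate has remained open in all three problems, even for weak shocks. The purpose of this paper is to find it. We assume the following.

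\medskip
(A1). $p,\mu\in C^\infty(0,\infty)$, with $p'<0$, $p''>0$ and $\mu>0$.

\medskip
(A2). There are a state $(v_m,u_m)$, $v_m>0$, and speeds $s_1<0<s_2$ such that $d_1:=v_--v_m>0$, $d_2:=v_+-v_m>0$, and the Rankine-Hugoniot conditions hold:
$$
u_-=u_m-s_1d_1,\quad u_+=u_m-s_2d_2,\quad p(v_m+d_i)-p(v_m)=-s_i^2d_i .
\eqno(1.5)
$$

\noindent By convexity, the Lax conditions follow:
$$
\sqrt{-p'(v_m+d_i)}<|s_i|<c,\qquad c:=\sqrt{-p'(v_m)}.
\eqno(1.6)
$$
The strengths $d_i$ are arbitrary. On the half line only the conditions with $i=2$ are imposed. Our result can be summarized as follows; see Theorems 2.1--2.3 for the exact statements.

\medskip
{\it The shock positions converge at the rate $t^{-1}$, and the rest of the perturbation decays at the rate $t^{-2}$. The exponents do not depend on the pressure, the viscosity or the shock strengths, and they cannot be improved. The leading terms are given by one periodic function of $\ln t$.}

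\medskip
We start from the idea of \cite{HSW}, which develops that of \cite{MM}. There the shift is fixed by the momentum balance. The anti-derivative of the velocity perturbation then satisfies an almost homogeneous Dirichlet condition, and no diffusion wave is needed. We observe that a shock plays the same role as that boundary. Let $(\Phi,\Psi)$ be the anti-derivative of the perturbation, and integrate once more, $Z_x=\Phi$, $Z_t=\Psi$. Formally, $Z$ is constant ahead of each shock and solves $Z_{tt}=c^2Z_{xx}$ between them. This is a string whose ends recede at constant speeds, and its vibrations are bounded and periodic in $\ln t$ (Balazs \cite{Ba}). The perturbation is a second derivative of $Z$, which suggests the rate $t^{-2}$. For inviscid gases, decay toward shock patterns through wave interactions was studied in \cite{Gr}, \cite{Liu77}.

The difficulty is to justify this picture across viscous layers of large amplitude, since the energy method by itself gives no rate. We use the scaling field $S=t\partial_t+x\partial_x$ of Klainerman's vector field method \cite{Kl} (see \cite{GR} for vector fields and inviscid shocks). The system (1.1) is not scale invariant. However, once the origin is fixed by the conservation laws, $S$ is tangent to both shocks, and its commutators are controlled by the dissipation of the anti-derivative estimate. The resulting bounds reduce (1.1), at each time, to a scalar ordinary differential equation in $x$ with a small source. This equation yields the reflection law at the shocks.

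The paper is organized as follows. Section 2 recalls the shock profiles, fixes the shifts and states the theorems. Section 3 derives the perturbation equations. The energy estimates are proved in Section 4 and the asymptotics in Section 5. Section 6 treats the half line, and Section 7 the local existence.

\medskip
\noindent{\bf Notation:} $C$ and $\nu$ denote large and small positive constants independent of $(x,t)$. We write $\|\cdot\|$ and $\|\cdot\|_l$ for the $L^2$ and $H^l$ norms in $x$, and $\nabla=(\partial_t,\partial_x)$. The function $g$ is a primitive of $\mu(v)/v$, so that $g'>0$ and $\mu(v)u_x/v=g(v)_t$.

\section{Preliminaries and Main Results}

The viscous $i$-shock wave $(V_i,U_i)(\xi_i)$, $\xi_i=x-s_it$, is determined by
$$
\begin{array}{c}
\di g(V_i)'+N_i(V_i)=0,\qquad U_i=u_m-s_i(V_i-v_m),\\[2mm]
\di N_i(v):=s_i(v-v_m)+\frac{p(v)-p(v_m)}{s_i}.
\end{array}
\eqno(2.1)
$$
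By (1.5) and (1.6), $v_m$ and $v_m+d_i$ are simple zeros of $N_i$, and $s_iN_i<0$ between them. This gives the following standard fact.

\medskip
\noindent{\bf Proposition 2.1.} {\it Up to translation, (2.1) has a unique solution $V_1$ going from $v_-$ to $v_m$ and a unique solution $V_2$ going from $v_m$ to $v_+$. For some $\kappa_0>0$ and all $j\ge1$,}
$$
s_iV_i'>0,\qquad |V_i'(\xi)|\le Ce^{-\kappa_0|\xi|},\qquad |V_i^{(j)}|\le C_j|V_i'|.
\eqno(2.2)
$$

Let $V_i^0$ be the step function with the same limits as $V_i$ and with its jump at $0$. We fix the translation by
$$
\int_\R(V_i-V_i^0)\,d\xi=0 .
\eqno(2.3)
$$
For $a=(a_1,a_2)\in\R^2$ put
$$
(\bar v,\bar u)^a(x,t)=(V_1,U_1)(\xi_1-a_1)+(V_2,U_2)(\xi_2-a_2)-(v_m,u_m),
\eqno(2.4)
$$
and write $(\bar v,\bar u)$ when $a=0$.

We call the data {\it localized} if they are smooth, $v_0>0$, and for some $\theta_0>0$ the functions $(v_0-v_\pm,u_0-u_\pm)$ and all their derivatives are $O(e^{-\theta_0|x|})$ as $x\to\pm\infty$. A smooth solution with $v>0$ is called localized if the same holds for all derivatives in $(x,t)$, with one exponent, uniformly on compact time intervals.

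We now fix the shifts. We have
$$
\int_\R\big[(\bar v,\bar u)^a-(\bar v,\bar u)\big]dx=a_1d_1(1,-s_1)-a_2d_2(1,-s_2).
\eqno(2.5)
$$
The two vectors are independent. Hence, for any localized data, exactly one $a$ makes the integral of $(v_0,u_0)-(\bar v,\bar u)^a(\cdot,0)$ vanish. We move the origin of the $(x,t)$ plane to the point where the lines $x=s_it+a_i$ meet. The data are then given at the time $t_0=(a_2-a_1)/(s_2-s_1)$, and
$$
\int_\R\big[(v_0,u_0)(x)-(\bar v,\bar u)(x,t_0)\big]dx=0 .
\eqno(2.6)
$$
Thus (2.6) is a choice of coordinates and does not restrict the data. A large $t_0$ means that the shocks are initially far apart. Define
$$
(\Phi,\Psi)(x,t)=-\int_x^{\infty}(v-\bar v,u-\bar u)(x',t)\,dx',\qquad M=\int_\R\Phi(x,t_0)\,dx,
\eqno(2.7)
$$
$$
\lambda_i=\ln\frac{c+s_i}{c-s_i},\qquad\Lambda=\lambda_2-\lambda_1>0 .
\eqno(2.8)
$$
With a $\Lambda$-periodic function $F$ we associate, for $|x|<ct$, the sound wave
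$$
\begin{array}{l}
\di\Phi^*=\frac{F(\ln(ct+x))}{ct+x}+\frac{F(\ln(ct-x)+\lambda_2)}{ct-x},\\[3mm]
\di\Psi^*=c\,\frac{F(\ln(ct+x))}{ct+x}-c\,\frac{F(\ln(ct-x)+\lambda_2)}{ct-x}.
\end{array}
\eqno(2.9)
$$
Our main theorem contains no smallness assumption.

\medskip
\noindent{\bf Theorem 2.1.} {\it Assume (A1) and (A2). Let $(v,u)$ be a localized solution of (1.1) on $\R\times[t_0,\infty)$, normalized by (2.6), such that
$$
0<\inf v\le\sup v<\infty,\qquad\int_{t_0}^\infty\|(v-\bar v)(t)\|^2dt<\infty .
\eqno(2.10)
$$
Then there are shifts $a(t)$ and a smooth $\Lambda$-periodic function $F$ with $\int_0^\Lambda F=M$ such that the following holds as $t\to\infty$, for all $\e>0$ and $1\le q\le\infty$.

{\rm(i)} We have
$$
\|(v,u)(t)-(\bar v,\bar u)^{a(t)}(t)\|_{L^q}\le Ct^{-2+1/q},
\eqno(2.11)
$$
$$
a_i(t)=\frac{2c}{d_i(c^2-s_i^2)}\,\frac{F\big(\ln((c+s_i)t)\big)}{t}+O(t^{-2+\e}).
\eqno(2.12)
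$$
In particular $\|(v-\bar v,u-\bar u)(t)\|_{L^\infty}\le Ct^{-1}$.

{\rm(ii)} Uniformly for $s_1t+2(\ln t)^2\le x\le s_2t-2(\ln t)^2$,
$$
(v-v_m,u-u_m)=(\Phi^*_x,\Psi^*_x)+O(t^{-3+\e}).
\eqno(2.13)
$$

{\rm(iii)} If $F\not\equiv0$, and in particular if $M\ne0$, then
$$
\begin{array}{l}
\di\liminf_{t\to\infty}\ t^{2-1/q}\inf_{a\in\R^2}\|(v,u)(t)-(\bar v,\bar u)^{a}(t)\|_{L^q}>0,\\[2mm]
\di\limsup_{t\to\infty}\ t\,\|(v-\bar v)(t)\|_{L^\infty}>0 .
\end{array}
\eqno(2.14)
$$
If $F\equiv0$, then $\|(v-\bar v,u-\bar u)(t)\|_{L^\infty}$ decays faster than every power of $t$.}

\medskip
The hypothesis (2.10) holds in the usual setting of the stability theory.

\medskip
\noindent{\bf Theorem 2.2.} {\it Assume (A1) and (A2). There is $\e_0>0$ such that, for localized data normalized by (2.6) and satisfying
$$
t_0\ge\e_0^{-1},\qquad\|(\Phi,\Psi)(t_0)\|_2\le\e_0,
\eqno(2.15)
$$
the system (1.1) has a unique global localized solution. It satisfies (2.10), and hence all the conclusions of Theorem 2.1.}

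\medskip
Remark 1. The condition $M\neq0$ is generic. Adding $\varphi'$ to $v_0$, with $\varphi\in C_c^\infty$, preserves (2.6) and adds $\int\varphi$ to $M$.

Remark 2. Global existence and convergence under (2.15) are essentially known \cite{C2}; what is new is (i)--(iii). The anti-derivative method also yields (2.10) for some large data, see \cite[Proposition 3.2]{CZ}. We do not claim (2.10) for all large data, and we have not tried to minimize the smoothness and localization.

\medskip
We turn to the half line. For the wall (1.3), we extend $v$ evenly and $u-u_m$ oddly, which gives a Cauchy problem with $s_1=-s_2$. For the free boundary (1.4), we follow \cite{HSW} and use the momentum balance
$$
\frac{d}{dt}\int_0^\infty(u-u_+)\,dx=p(v_m)-p(v_+)=s_2^2d_2 .
$$
We choose the origin of time so that
$$
\int_0^\infty(u-u_+)(x,t)\,dx=s_2^2d_2\,t .
\eqno(2.16)
$$
This determines $t_0$ from the data. In this case we put
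$$
M=\int_\R\xi\,(V_2-V_2^0)\,d\xi-\int_0^\infty x\,(v_0-v_+)\,dx-\frac12s_2^2d_2t_0^2 .
\eqno(2.17)
$$

\noindent{\bf Theorem 2.3.} {\it {\rm(a)} For the wall problem with localized extended data, Theorems 2.1 and 2.2 hold with $s_1=-s_2$, and $F(\tau+\lambda_2)=-F(\tau)$. Although $M=0$, there are data satisfying (2.15) for which $F\not\equiv0$.

{\rm(b)} For the free boundary problem, Theorems 2.1 and 2.2 hold on $x>0$ with $s_1=0$, with $(\bar v,\bar u)^a=(V_2,U_2)(\xi_2-a_2)$, with (2.16) in place of (2.6), and with $M$ given by (2.17). The expansion (2.13) holds up to $x=0$. In Theorem 2.2 the data must satisfy the compatibility conditions of all orders.}

\section{Reformulation of the Problem}

Until Section 6 we work on the whole line. Let
$$
\begin{array}{c}
(\phi,\psi)=(v-\bar v,u-\bar u),\quad G=g(v)-g(\bar v),\quad P=p(v)-p(\bar v),\\[1mm]
b=-p'(\bar v),\quad Q=P+b\phi,\quad H=\Psi-G,\quad\eta=H_x=\psi-G_x .
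\end{array}
\eqno(3.1)
$$
Here $H$ is the anti-derivative of the perturbation of the effective velocity $u-g(v)_x$, as in \cite{VY}, \cite{HH}. The equations for $(\phi,\psi)$ are in divergence form, so (2.6) persists in time and $(\Phi,\Psi)$ decays exponentially at both ends. Integrating in $x$, we get
$$
\Phi_t=\Psi_x=H_x+G_x,\qquad H_t+P=r,
\eqno(3.2)
$$
where
$$
r=\big[g(\bar v)-g(V_1)-g(V_2)+g(v_m)\big]_t-\big[p(\bar v)-p(V_1)-p(V_2)+p(v_m)\big].
$$
In particular $\int\Phi\,dx=M$ for all $t$. Starting from a later time if necessary, we assume $t_0\ge0$. Let $S=t\partial_t+x\partial_x$. Then $S\xi_i=\xi_i$ and $\nabla S=(S+1)\nabla$.

\medskip
\noindent{\bf Lemma 3.1.} {\it There is $\kappa>0$ such that, for $t\ge0$,}
$$
\bar v_t<0,\qquad|\bar v_x|\le C|\bar v_t|,\qquad|\nabla^lS^k\bar v|\le C_{k,l}|\bar v_t|^{1/2}\quad(k+l\ge1),
\eqno(3.3)
$$
$$
|\nabla^lr|\le C_le^{-2\kappa(t+|x|)},\qquad|\nabla^lS^kr|\le C_{k,l}e^{-\kappa(t+|x|)}\quad(k,l\ge0).
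\eqno(3.4)
$$

\noindent{\bf Proof.} We have $\bar v_t=-|s_1V_1'|-|s_2V_2'|$, and $S$ acts on $V_i$ as $\xi\partial_\xi$. So (3.3) follows from (2.2). Each bracket in $r$ is $(V_1-v_m)(V_2-v_m)$ times a smooth function of $(V_1,V_2)$. Hence it is bounded, with each of its derivatives, by
$$
C\exp\big(-\kappa_0[(x-s_1t)_++(s_2t-x)_+]\big).
$$
The sum in the exponent is at least $\max\{(s_2-s_1)t,|x|\}$. This gives (3.4). \hfill$\Box$

\medskip
For $k\ge0$ define
$$
(\Phi_k,H_k,G_k)=S^k(\Phi,H,G),\qquad(\phi_k,\psi_k,\eta_k)=(S+1)^k(\phi,\psi,\eta).
$$
Then $\phi_k=\Phi_{kx}$, $\psi_k=\Phi_{kt}$ and $\eta_k=H_{kx}$. Applying $(S+1)^k$ to (3.2) gives
$$
\left\{
\begin{array}{l}
\Phi_{kt}-H_{kx}=G_{kx},\\[1mm]
H_{kt}-b\,\Phi_{kx}=R_k:=(S+1)^k(b\phi-Q+r)-b\phi_k .
\end{array}
\right.
\eqno(3.5)
$$

We shall also use $S$ to eliminate the time derivatives. Put $y=x/t$. Since $S\Phi=t\psi+x\phi$ and $SH=t(r-P)+x(\psi-G_x)$, we have the exact relations
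$$
\psi=-y\phi+\frac{S\Phi}{t},
\eqno(3.6)
$$
$$
yG_x+y^2\phi+P=f:=r+\frac{yS\Phi-SH}{t}.
\eqno(3.7)
$$

\section{A Priori Estimates and Proof of Theorem 2.2}

We begin with two propositions. The first is proved in Section 7.

\medskip
\noindent{\bf Proposition 4.1.} (Local Existence) {\it Localized data give a unique localized solution on a maximal interval $[t_0,T^*)$. Its exponent of spatial decay depends only on that of the data and on the profiles. If $T^*<\infty$, then either $v$ leaves every compact subset of $(0,\infty)$, or $\|\phi\|_1+\|\psi\|$ is unbounded.}

\medskip
Let $\delta(x,t)$ be the distance from $x$ to the interval $[s_1t,s_2t]$.

\medskip
\noindent{\bf Proposition 4.2.} (A Priori Estimates) {\it Under the assumptions of Theorem 2.1, $\|\phi(t)\|_{L^\infty}\to0$. Moreover there is $\theta>0$ such that, for all $k\ge0$ and $t\ge t_0$,}
$$
\|(\Phi,\Psi)(t)\|\le C,\qquad|S^k(\Phi,\Psi,H,G,\phi)|\le C_ke^{-\theta\delta(x,t)} .
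\eqno(4.1)
$$

In this section $K\subset(0,\infty)$ is a compact interval containing the values of $v$ and $\bar v$, and the constants may depend on $K$. Let $\Pi=p(\bar v)\phi-\int_{\bar v}^vp(z)dz$, which is comparable to $\phi^2$. The next lemma is of a known type (\cite{VY}, \cite{HH}, \cite{CZ}).

\medskip
\noindent{\bf Lemma 4.3.} {\it A localized solution with values $v\in K$ satisfies}
$$
\frac{d}{dt}\int\frac12\Big(\Phi^2+\frac{H^2}{b}\Big)dx+\nu\|\phi\|^2\le C\|H\|_{L^\infty}\|\phi\|^2+C\|r\|\,\|H\|,
\eqno(4.2)
$$
$$
\frac{d}{dt}\int\Big(2\Pi+\frac{\psi^2+\eta^2}{2}\Big)dx+\nu\|\nabla\phi\|^2\le C\|\phi\|^2+C\|r_x\|\,\|(\psi,\eta)\| .
\eqno(4.3)
$$

\noindent{\bf Proof.} By (3.2), the time derivative in (4.2) equals
$$
-\int\phi G\,dx+\int\frac Hb(r-Q)\,dx+\int\frac{p''(\bar v)}{2b^2}\,\bar v_tH^2dx .
$$
Since $\phi G\ge\nu\phi^2$, $|Q|\le C\phi^2$ and $\bar v_t<0$, we get (4.2). Next,
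$$
\Pi_t=-P\phi_t-Q\bar v_t,\qquad\phi_t=\psi_x=\eta_x+G_{xx},\qquad\eta_t=\psi_t-G_{tx}=r_x-P_x .
$$
Hence the time derivative in (4.3) equals
$$
\int\big[P_xG_x-\phi_tG_t-2Q\bar v_t+(\psi+\eta)r_x\big]dx .
$$
Now (4.3) follows from $\nabla G=g'(v)\nabla\phi+O(|\phi|)$ and $P_x=p'(v)\phi_x+O(|\phi|)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.2.} Take $K=[v_m/2,\,2(v_-+v_+)]$ and put $N(t)=\|(\Phi,H,\phi,\eta,\psi)(t)\|$. Since $G_x=\psi-\eta$, we have $\|(\phi,H)\|_1\le CN$ as long as $v\in K$. Add a small multiple of (4.3) to (4.2). As long as $v\in K$ and $N$ is small, the term $C\|H\|_{L^\infty}\|\phi\|^2$ is absorbed, and
$$
N(t)^2+\int_{t_0}^t\|\phi\|^2d\tau\le C\Big(N(t_0)+\int_{t_0}^\infty\|r\|_1d\tau\Big)^2\le C\e_0^2 .
\eqno(4.4)
$$
For small $\e_0$, continuity and Proposition 4.1 show that the solution is global and that (4.4) holds for all $t$. This gives (2.10). \hfill$\Box$

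\medskip
We now prove Proposition 4.2, where no smallness is available. By (2.10), (3.4) and (4.3),
$$
\sup_{t\ge t_0}\|\phi\|_1^2+\int_{t_0}^\infty\|(\phi,\nabla\phi)\|^2dt\le C .
\eqno(4.5)
$$
Thus $\|\phi\|^2$ and its time derivative are integrable. So $\|\phi\|\to0$, and therefore $\|\phi\|_{L^\infty}\to0$.

By (1.6) we can fix $L$ such that $\sqrt b\le|s_i|-\nu$ at the points ahead of the $i$-shock with $\delta\ge L$. Let
$$
\omega=e^{2\theta(\delta-L)_+},\quad\|X\|_\omega^2=\int\omega X^2dx,\quad[Y]^2=\int(|\omega_x|+\omega|\bar v_t|)Y^2dx,
$$
$$
{\cal E}(X,Y)=\frac12\int\omega\Big(X^2+\frac{Y^2}{b}\Big)dx .
$$
Here $\theta>0$ is smaller than $1$, $\kappa$ and the decay exponent of the solution, so all the integrals below converge. Note that $\|\sqrt\omega X\|_{L^\infty}\le C\|(X,X_x)\|_\omega$.

\medskip
\noindent{\bf Lemma 4.4.} {\it If $X_t-Y_x=f_1$ and $Y_t-bX_x=f_2$, then, with $\nu$ independent of $\theta$,}
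$$
\frac{d}{dt}{\cal E}(X,Y)+\nu\int|\omega_x|X^2dx+\nu[Y]^2\le\int\omega\Big(Xf_1+\frac{Yf_2}{b}\Big)dx .
\eqno(4.6)
$$

\noindent{\bf Proof.} Multiply the equations by $\omega X$ and $\omega Y/b$, and use $(1/b)_t\le-\nu|\bar v_t|$. Ahead of the $i$-shock we have $\omega_t=-|s_i||\omega_x|$, so that
$$
\frac{\omega_t}{2}\Big(X^2+\frac{Y^2}b\Big)-\omega_xXY\le-\frac{|\omega_x|}{2}\big(|s_i|-\sqrt b\big)\Big(X^2+\frac{Y^2}b\Big).
$$
The choice of $L$ gives (4.6). \hfill$\Box$

\medskip
Define
$$
E_k=\|(\Phi_k,H_k,\phi_k,\eta_k,\psi_k)\|_\omega^2,\qquad D_k=\|(\phi_k,\nabla\phi_k)\|_\omega^2+[H_k]^2+[\eta_k]^2+[\psi_k]^2 .
$$
We shall prove by induction on $k\ge0$ that
$$
\sup_{t\ge t_0}\Big(E_k+\|\sqrt\omega\,(G_k,\phi_k)\|_{L^\infty}^2\Big)+\int_{t_0}^\infty D_k\,dt\le C_k .
\eqno(4.7)
$$
Suppose that (4.7) holds for all indices below $k$. Put
$$
\sigma=\sum_{j<k}|\phi_j|,\qquad\tilde\sigma=\sigma+\sum_{j<k}|\nabla\phi_j|,\qquad m(t)=\|\tilde\sigma\|_\omega^2+\|(\phi,\nabla\phi)\|^2+e^{-\kappa t},
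$$
with $\sigma=\tilde\sigma=0$ if $k=0$. By (4.5) and the induction hypothesis, $m$ is integrable in time, and $\|\sigma\|_\omega$ and $\|\sqrt\omega\sigma\|_{L^\infty}$ are bounded.

\medskip
\noindent{\bf Lemma 4.5.} {\it We have $G_k=\gamma_k\phi_k+O(\sigma)$, where $\gamma_k$ takes values in $g'(K)$. For $Y\in\{H_k,\eta_k,\psi_k\}$ and every $\e>0$,}
$$
\|\sqrt\omega\,(G_k,\phi_k)\|_{L^\infty}^2\le C(1+E_k),
\eqno(4.8)
$$
$$
\|\nabla G_k-g'(v)\nabla\phi_k\|_\omega^2\le C\|\phi_k\|_\omega^2+Cm(1+E_k),
\eqno(4.9)
$$
$$
\int\omega|Y|\,(|R_k|+|R_{kx}|)\,dx\le\e D_k+C_\e m(1+E_k).
\eqno(4.10)
$$

\noindent{\bf Proof.} For $k=0$ the first assertion is the mean value theorem. For $k\ge1$, the chain rule shows that $G_k-g'(v)\phi_k$ is a finite sum of products. Each product consists of a smooth function of $(\bar v,v)$, some factors $S^j\bar v$, and one or more factors $\phi_j$, all with $j<k$. Since $\sigma$ is bounded, the first assertion follows, together with
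$$
|\nabla G_k-g'(v)\nabla\phi_k|\le C(1+|\nabla\phi|)|\phi_k|+C\tilde\sigma .
\eqno(4.11)
$$
This bound also holds for $k=0$. Since $G_{kx}=\psi_k-\eta_k$, we have $\|(G_k,G_{kx})\|_\omega^2\le C(1+E_k)$. The Sobolev inequality gives (4.8) for $G_k$, and hence for $\phi_k$. Then (4.9) follows from (4.11) and
$\|\phi_k\nabla\phi\|_\omega\le\|\nabla\phi\|\,\|\sqrt\omega\phi_k\|_{L^\infty}$.

Now consider $R_k$. The difference $(S+1)^k(b\phi)-b\phi_k$ is a combination of the terms $(S^jb)\phi_{k-j}$, $j\ge1$, to which (3.3) applies. Each term of $(S+1)^kQ$ has at least two factors $\phi_j$, and if one of them is $\phi_k$ the others are $\phi$. Therefore
$$
\begin{array}{ll}
|R_k|+|R_{kx}|\le&C(|\bar v_t|^{1/2}+\sigma)\tilde\sigma+C(|\phi|+|\phi_x|)|\phi_k|\\[1mm]
&+\,C|\phi||\phi_{kx}|+Ce^{-\kappa(t+|x|)} .
\end{array}
\eqno(4.12)
$$
Using $\|\sigma\|_{L^\infty}\le C\|\tilde\sigma\|$, we bound the integral in (4.10) by
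$$
C[Y]\,\|\tilde\sigma\|_\omega+CE_k^{1/2}\Big(\|\tilde\sigma\|_\omega^2+\|\phi\|_1\|(\phi_k,\phi_{kx})\|_\omega+e^{-\kappa t}\Big).
$$
Young's inequality gives (4.10). \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition 4.2.} We apply Lemma 4.4 three times. Let ${\cal R}$ denote any quantity bounded by $\e D_k+C_\e m(1+E_k)$ for every $\e>0$.

First take $(X,Y)=(\Phi_k,H_k)$, with $f_1=G_{kx}$ and $f_2=R_k$. Then
$$
\int\omega\Phi_kG_{kx}dx\le-\int\omega\phi_kG_k\,dx+\nu\int|\omega_x|\Phi_k^2\,dx+C\theta\|G_k\|_\omega^2 ,
$$
where $C$ does not depend on $k$ or $\theta$. Since $\gamma_k\in g'(K)$, we can fix $\theta$, independently of $k$, so small that
$$
\frac{d}{dt}{\cal E}(\Phi_k,H_k)+\nu\big([H_k]^2+\|\phi_k\|_\omega^2\big)\le{\cal R}.
\eqno(4.13)
$$

Next take $(X,Y)=(\phi_k,\eta_k)$, with $f_1=G_{kxx}$ and $f_2=b_x\phi_k+R_{kx}$. We integrate $\omega\phi_kG_{kxx}$ by parts, and use (4.9), (4.10) and $|b_x|\le C|\bar v_t|$. This gives
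$$
\frac{d}{dt}{\cal E}(\phi_k,\eta_k)+\nu\big([\eta_k]^2+\|\phi_{kx}\|_\omega^2\big)\le C\|\phi_k\|_\omega^2+{\cal R}.
\eqno(4.14)
$$

Finally take $(X,Y)=(\phi_k,\psi_k)$, with $f_1=0$ and $f_2=G_{ktx}+b_x\phi_k+R_{kx}$. Since $\psi_{kx}=\phi_{kt}$, (4.9) gives
$$
\begin{array}{ll}
\di\int\frac\omega b\psi_kG_{ktx}dx&\di=-\int\frac\omega b\phi_{kt}G_{kt}\,dx-\int\Big(\frac\omega b\Big)_x\psi_kG_{kt}\,dx\\[3mm]
&\le-\nu\|\phi_{kt}\|_\omega^2+C[\psi_k]^2+C\|\phi_k\|_\omega^2+{\cal R}.
\end{array}
$$
For strong shocks the term $C[\psi_k]^2$ cannot be absorbed directly. However, $\psi_k=\eta_k+G_{kx}$ gives $[\psi_k]^2\le2[\eta_k]^2+C\|G_{kx}\|_\omega^2$. Hence
$$
\frac{d}{dt}{\cal E}(\phi_k,\psi_k)+\nu\big([\psi_k]^2+\|\phi_{kt}\|_\omega^2\big)\le C\big([\eta_k]^2+\|(\phi_k,\phi_{kx})\|_\omega^2\big)+{\cal R}.
\eqno(4.15)
$$

Add to (4.13) a small multiple of (4.14) and a still smaller multiple of (4.15), and then choose $\e$ small. We obtain a functional $\tilde E_k$, comparable to $E_k$, with
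$$
\frac{d}{dt}\tilde E_k+\nu D_k\le Cm(t)(1+\tilde E_k).
$$
Gronwall's inequality and (4.8) give (4.7). The Sobolev inequality and $\Psi=H+G$ then give (4.1). \hfill$\Box$

\medskip
Remark 3. The constant $C_k$ in (4.1) depends on the solution and on $t_0\ge0$ only through $K$, $\theta$ and upper bounds for $\int_{t_0}^\infty\|\phi\|^2dt$ and $E_j(t_0)$, $j\le k$.

\section{Proof of Theorem 2.1}

Let $\ell=(\ln t)^2$. Choose $t_1\ge\max\{t_0,t_*\}$ such that $\|\phi(t)\|_{L^\infty}\le\e_*$ for $t\ge t_1$. Here $t_*$ is large and $\e_*$ is small, both depending only on $p$, $\mu$ and the end states. In the half plane $t\ge t_1$ we distinguish the inner region and the two shock layers,
$$
\Omega_0=\{s_1t+\ell\le x\le s_2t-\ell\},\qquad\Omega_i=\{|\xi_i|\le\ell\},\quad i=1,2 .
$$
We call $\Omega_0\cap\Omega_i$ the $i$-th edge. We write $h\preceq t^{-\alpha}$ if $|h|\le C_\e t^{-\alpha+\e}$ for every $\e>0$, and we call $h$ {\it negligible} if this holds for every $\alpha$.

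Since $e^{-\nu\ell}$ is negligible, $(\bar v,\bar u)$ agrees with $(v_m,u_m)$ in $\Omega_0$, and with $(V_i,U_i)$ in $\Omega_i$, up to negligible errors, derivatives included. Outside the three regions, $\Phi,\Psi,\phi,\psi$ are negligible in every $L^q$ norm, by (4.1) and (3.6).

\medskip
\noindent{\bf Lemma 5.1.} {\it Let $\Omega$ be $\Omega_0$ or the half plane $t\ge t_1$. If $h\preceq t^{-\alpha}$ and $|S^jh|\le C_jt$ in $\Omega$ for all $j\ge0$, then $S^kh\preceq t^{-\alpha}$ in $\Omega$ for all $k$.}

\medskip
\noindent{\bf Proof.} Since $\ell/t$ decreases, $(x,t)\in\Omega$ implies $(e^\tau x,e^\tau t)\in\Omega$ for $\tau\ge0$. Apply the interpolation inequality
$$
\|w\|_{C^k[0,1]}\le C\|w\|_{C^0[0,1]}^{1-k/j}\|w\|_{C^j[0,1]}^{k/j}
\eqno(5.1)
$$
to $w(\tau)=h(e^\tau x,e^\tau t)$, with $j$ large. \hfill$\Box$

\medskip
The next lemma solves (3.7) at a fixed time. Put
$$
n(t)=\|(S\Phi,SH)(t)\|_{L^\infty},
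$$
and define $a_i(t)$ by $v(s_it,t)=V_i(-a_i(t))$. Then $a_i$ is small, and $|a_i|\le C\|\phi\|_{L^\infty}$ up to a negligible error.

\medskip
\noindent{\bf Lemma 5.2.} {\it Up to negligible errors, we have in $\Omega_0$
$$
|\phi|+|\psi|\le C\frac nt,
\eqno(5.2)
$$
and in $\Omega_i$, $i=1,2$,}
$$
|(v,u)-(V_i,U_i)(\xi_i-a_i)|\le C\frac{n+|a_i|}{t},
\eqno(5.3)
$$
$$
|\Phi-a_i(v_m+d_i-V_i(\xi_i))|\le Ca_i^2+C\ell\,\frac{n+|a_i|}{t},\qquad|\Psi+s_i\Phi|\le C\ell\,\frac{n+|a_i|}{t}.
\eqno(5.4)
$$

\noindent{\bf Proof.} We omit negligible terms. In the three regions $|f|\le Cn/t$.

Suppose that $yz_x-\Gamma z=h$, with $\Gamma\ge\nu$, between $0$ and a point $x_*$ with $0<|x_*|\le ct$. Along $x=x_*e^{-\tau/t}$ this reads $dz/d\tau=-\Gamma z-h$, and $\tau\ge|x-x_*|/c$. Hence, for $x$ between $0$ and $x_*$,
$$
|z(x)|\le\nu^{-1}\sup|h|+|z(x_*)|\,e^{-\nu|x-x_*|/c}.
\eqno(5.5)
$$
Let $L_1$ be a large constant. For $s_1t+L_1\le x\le s_2t-L_1$, both $v$ and $\bar v$ are close to $v_m$. There $y^2\phi+P=-\Gamma G$, where $\Gamma=-(y^2+p'(\tilde v))/g'(\tilde v)$ for some $\tilde v$ between $v$ and $\bar v$. By (1.6), $\Gamma\ge\nu$. We apply (5.5) to (3.7), with $z=G$ and with $x_*$ either endpoint. This gives (5.2) for $\phi$, and (3.6) gives it for $\psi$.

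In $\Omega_i$ we drop the index $i$. Divide (3.7) by $y=s+\xi/t$ and use (2.1). We obtain
$$
g(v)_x+N(v)=h,\qquad|h|\le C\frac{n+|\xi\phi|}{t}.
$$
The function $z=g(v)-g(V(\xi-a))$ vanishes at $\xi=0$ and satisfies $z_\xi+\Gamma z=h$. Now $\Gamma=N'(\tilde v)/g'(\tilde v)$, with $\tilde v$ between $v$ and $V(\xi-a)$. This coefficient is bounded, and (1.6) gives $\Gamma\,{\rm sgn}\,\xi\ge\nu$ for $|\xi|\ge L_1$. Integrating from $\xi=0$ in both directions, we find $\sup|z|\le C\sup|h|$, the suprema being taken over $|\xi|\le\ell$. On the other hand,
$$
|\xi\phi|\le|\xi|\,|V(\xi-a)-V(\xi)|+C\ell|z|\le C|a|+C\ell|z| .
$$
Since $\ell/t$ is small, it follows that $|z|\le C(n+|a|)/t$ and $|\xi\phi|\le C(n+|a|)$. As $U+sV$ is constant, (3.6) gives
$$
\big(u-U(\xi-a)\big)+s\big(v-V(\xi-a)\big)=\psi+s\phi=\frac{S\Phi-\xi\phi}{t}.
\eqno(5.6)
$$
This proves (5.3). To get (5.4), integrate $\phi$ and $\psi+s\phi$ from the outer end of the layer, where $\Phi$ and $\Psi$ are negligible. Use (5.3), (5.6) and $\|V(\cdot-a)-V+aV'\|_{L^1}\le Ca^2$. \hfill$\Box$

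\medskip
We say that the perturbation {\it has order} $\alpha\ge0$ if $(\Phi,\Psi,\phi)\preceq t^{-\alpha}$ in the half plane $t\ge t_1$. In that case Lemma 5.1 and (4.1) give $n\preceq t^{-\alpha}$, and also $a_i\preceq t^{-\alpha}$.

\medskip
\noindent{\bf Lemma 5.3.} {\it {\rm(a)} Suppose that the perturbation has order $\alpha$ and that $(\Phi,\Psi)\preceq t^{-\alpha'}$ in $\Omega_0$, where $0\le\alpha'\le1+\alpha$. Then it has order $\alpha'$.

{\rm(b)} The perturbation has order $1/3$.}

\medskip
\noindent{\bf Proof.} (a) Evaluate the first inequality of (5.4) on the $i$-th edge. Since $a_i$ and $\ell/t$ are small, we get $|a_i|\le C|\Phi|+C\ell n/t\preceq t^{-\alpha'}$, up to a negligible error. The claim now follows from (5.2)--(5.4).

(b) By (4.1) the perturbation has order $0$ and $n$ is bounded. So $|(\Phi_x,\Psi_x)|\le C/t$ in $\Omega_0$. Averaging over an interval of length $t^{2/3}$ inside $\Omega_0$ gives
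$$
|(\Phi,\Psi)|\le t^{-1/3}\|(\Phi,\Psi)\|+Ct^{2/3}t^{-1}\le Ct^{-1/3}\quad\mbox{in }\Omega_0 .
$$
Now apply (a). \hfill$\Box$

\medskip
\noindent{\bf Lemma 5.4.} {\it There is a smooth $\Lambda$-periodic function $F$ such that, whenever the perturbation has order $\alpha>0$,}
$$
(\Phi,\Psi)-(\Phi^*,\Psi^*)\preceq t^{-1-\alpha}\quad\mbox{in }\Omega_0 .
\eqno(5.7)
$$

\noindent{\bf Proof.} Let the order be $\alpha>0$, and define
$$
A_\pm=\frac12(ct\pm x)\Big(\Phi\pm\frac\Psi c\Big),\qquad\partial_\pm=\partial_t\mp c\,\partial_x .
$$
By (3.2), $\Psi_t-c^2\Phi_x=G_t+r-(P+c^2\phi)$. Also $\partial_\pm(ct\pm x)=0$ and $(ct\pm x)\partial_t=cS\pm x\partial_\pm$. These identities give
$$
\partial_\pm\Big(A_\pm-\frac{xG}{2c}\Big)=\pm\frac12(SG+G)\pm\frac{ct\pm x}{2c}\,(r-P-c^2\phi).
\eqno(5.8)
$$
In $\Omega_0$ we have $G\preceq t^{-1-\alpha}$ by (5.2), and then $SG\preceq t^{-1-\alpha}$ by Lemma 5.1. Moreover $P+c^2\phi\preceq t^{-2-2\alpha}$. So the right side of (5.8) is $\preceq t^{-1-\alpha}$, while $xG\preceq t^{-\alpha}$.

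The edges move more slowly than sound, and $ct\pm x$ is comparable to $t$ in $\Omega_0$. Thus a line $ct\pm x={\rm const}$ meets $\Omega_0$ in one segment, on which $t$ varies by a bounded factor. We conclude that
$$
\mbox{the oscillation of $A_\pm$ on such a segment is}\preceq t^{-\alpha}.
\eqno(5.9)
$$
On the $i$-th edge, (5.4) gives the reflection law
$$
A_+-A_-=x\Phi+t\Psi=t(\Psi+s_i\Phi)+\xi_i\Phi\preceq t^{-\alpha}.
\eqno(5.10)
$$
On the same edge, $\ln(ct+x)-\ln(ct-x)=\lambda_i+O(\ell/t)$.

Let $B_\pm(\tau)=A_\pm(0,t)$, where $\tau=\ln(ct)$ and $t\ge t_1$. By Lemma 5.1, $B_\pm'=SA_\pm\preceq t^{1-\alpha}$. Hence changing $\tau$ by $O(\ell/t)$ changes $B_\pm$ by an amount $\preceq t^{-\alpha}$. Starting from $(0,t)$, follow either characteristic forward in time to an edge, and then the reflected characteristic until it reaches $x=0$. By (5.9) and (5.10),
$$
B_-(\tau-\lambda_1)-B_+(\tau)\preceq t^{-\alpha},\qquad B_+(\tau+\lambda_2)-B_-(\tau)\preceq t^{-\alpha}.
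$$
Therefore $B_+(\tau+\Lambda)-B_+(\tau)\preceq t^{-\alpha}$. By (4.1), every derivative of $B_+$ is $O(t)$. So by (5.1) every derivative of this difference is also $\preceq t^{-\alpha}$. Summing a geometric series, we see that
$$
F(\tau):=\lim_{j\to\infty}B_+(\tau+j\Lambda)
$$
exists, is smooth and $\Lambda$-periodic, and satisfies
$$
B_+(\tau)-F(\tau)\preceq t^{-\alpha},\qquad B_-(\tau)-F(\tau+\lambda_2)\preceq t^{-\alpha}\qquad(t\ge t_1).
\eqno(5.11)
$$
The definition of $F$ does not involve $\alpha$, and $\alpha=1/3$ is admissible. By (5.9) and (5.11), $A_+$ and $A_-$ agree in $\Omega_0$ with $F(\ln(ct+x))$ and $F(\ln(ct-x)+\lambda_2)$, up to errors $\preceq t^{-\alpha}$. This is (5.7). \hfill$\Box$

\medskip
Remark 4. For $\alpha=1/3$, the constants in (5.11) depend on the solution only through $\theta$ and the constants in (4.1). They do not depend on $t_1$, because the characteristics used for (5.11) were followed only forward in time.

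\medskip
We now complete the proof of Theorem 2.1.

\medskip
{\it Step 1. The shifts and the mean of $F$.} By (5.7) with $\alpha=1/3$, $(\Phi,\Psi)=O(t^{-1})$ in $\Omega_0$. So the perturbation has order $1$ by Lemma 5.3, and (5.7) holds with $\alpha=1$. On each line $x=s_it$ the two values of $F$ in (2.9) coincide. Hence
$$
(\Phi^*,\Psi^*)(s_it,t)=d_ia_i^*(t)\,(1,-s_i),
$$
where $a_i^*$ is the leading term in (2.12). Across $\Omega_i$, the pair $(\Phi^*,\Psi^*)$ varies by $O(\ell t^{-2})$. Evaluating (5.4) on the edge gives $a_i-a_i^*\preceq t^{-2}$, which is (2.12).

As $x$ runs over $[s_1t,s_2t]$, the two arguments of $F$ in (2.9) cover two adjacent intervals of total length $\Lambda$, which meet at $\ln((c+s_2)t)$. Thus
$$
M=\lim_{t\to\infty}\int_\R\Phi\,dx=\lim_{t\to\infty}\int_{s_1t}^{s_2t}\Phi^*dx=\int_0^\Lambda F(\tau)\,d\tau .
$$

{\it Step 2. Removal of the loss $t^\e$.} Take $\zeta\in C_c^\infty(-c,c)$ equal to $1$ near $[s_1,s_2]$, and put $\chi=\zeta(y)(v_--V_1)(v_+-V_2)/(d_1d_2)$. By Step 1 and Lemma 5.2, applied region by region,
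$$
(\Phi,\Psi)-\chi\,(\Phi^*,\Psi^*)\preceq t^{-2},\qquad G+\sum_{i=1}^2a_i^*\,g(V_i)'\preceq t^{-2}
$$
in the whole half plane. For every $k$, $S^k$ applied to $\chi(\Phi^*,\Psi^*)$ or to $a_i^*g(V_i)'$ is $O(t^{-1})$. By Lemma 5.1, the two estimates remain true after applying $S$. Hence $S(\Phi,\Psi,G)=O(t^{-1})$, and $n\le Ct^{-1}$.

Now (5.2), (5.3) and (2.12) bound $(v,u)-(\bar v,\bar u)^{a(t)}$ by $Ct^{-2}$ in the three regions, whose total width is $O(t)$. Outside them this difference is negligible in $L^q$. This proves (2.11).

\medskip
{\it Step 3. The inner expansion.} We have $\Phi^*_t=\Psi^*_x$ and $\Psi^*_t=c^2\Phi^*_x$, so
$$
yS\Phi^*-S\Psi^*=t(y^2-c^2)\Phi^*_x .
$$
In $\Omega_0$, the functions $S(\Phi-\Phi^*)$, $S(\Psi-\Psi^*)$ and $SG$ are $\preceq t^{-2}$. Therefore $f-(y^2-c^2)\Phi_x^*\preceq t^{-3}$. Also $\Phi^*_{xx}=O(t^{-3})$, and both $P+c^2\phi$ and $G-g'(v_m)\phi$ are $O(t^{-4})$. By (3.7), $z=G-g'(v_m)\Phi^*_x$ satisfies
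$$
yz_x-\frac{c^2-y^2}{g'(v_m)}\,z\preceq t^{-3}\quad\mbox{in }\Omega_0 .
$$
Apply (5.5) with $x_*$ on the edges. At distance at least $\ell$ from the edges we get $z\preceq t^{-3}$. This is (2.13) for $v$, and (3.6) gives it for $u$.

\medskip
{\it Step 4. Optimality.} By (2.9),
$$
\Phi^*_x+\frac{\Psi^*_x}{c}=\frac{2(F'-F)(\ln(ct+x))}{(ct+x)^2},\quad
\Phi^*_x-\frac{\Psi^*_x}{c}=-\frac{2(F'-F)(\ln(ct-x)+\lambda_2)}{(ct-x)^2}.
$$
As in Step 1, it follows that
$$
\int_{s_1t}^{s_2t}|(\Phi^*_x,\Psi^*_x)|\,dx\ge\frac\nu t\int_0^\Lambda|F'-F|\,d\tau .
$$
Suppose $F\not\equiv0$. The last integral is then positive, because $F$ is periodic. By (2.13) and H\"older's inequality, the $L^q$ norm of $(v-v_m,u-u_m)$ on the interval in (ii) is at least $\nu t^{-2+1/q}$ for large $t$.

Let $a\in\R^2$ be arbitrary. If $\max|a_i|\le1$, then $(\bar v,\bar u)^a-(v_m,u_m)$ is uniformly negligible on that interval. If $\max|a_i|>1$, then $\|(\bar v,\bar u)^a-(\bar v,\bar u)\|_{L^q}\ge\nu$, because the $V_i$ are monotone and the vectors $(1,-s_i)$ are independent; on the other hand $\|(\phi,\psi)\|_{L^q}\to0$. This proves the first inequality in (2.14). The second follows from (2.12) and $v(s_it,t)=V_i(-a_i(t))$.

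If $F\equiv0$, Lemmas 5.4 and 5.3(a) show that order $\alpha>0$ implies order $\alpha+1$. So the perturbation has every order, and by (5.2), (5.3) $\psi$ is negligible as well. Theorem 2.1 is proved. \hfill$\Box$

\section{Proof of Theorem 2.3}

{\it (a) The wall.} By uniqueness, the solution of the extended problem keeps its symmetry. The origin chosen in Section 2 lies on the wall, and $\Phi$ is odd in $x$. Hence $B_+=-B_-$, and (5.11) gives $F(\tau+\lambda_2)=-F(\tau)$.

Now fix an even $\varphi\in C_c^\infty(-s_2,s_2)$ with $\varphi(0)=2$. For large $t_0$ take the data given by
$$
\Phi(x,t_0)=0,\qquad\Psi(x,t_0)=t_0^{-1}\varphi(x/t_0).
\eqno(6.1)
$$
They have the required symmetry, and $\|\Psi(t_0)\|_2\le Ct_0^{-1/2}$. So Theorem 2.2 applies, and by (4.4) we may take $t_1=t_0$ in Section 5. The time derivatives at $t=t_0$ are computed from
$$
\Phi_t=\Psi_x,\qquad\Psi_t=-P+g'(v)\Psi_{xx}+(g'(v)-g'(\bar v))\bar v_t+r .
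$$
Every term on the right except $r$ contains an $x$-derivative of $(\Phi,\Psi)$ as a factor. On $I=t_0\,{\rm supp}\,\varphi$, the derivatives of $\bar v$ are exponentially small in $t_0$. Induction on $j$ and (3.4) therefore give, at $t=t_0$,
$$
|\partial_t^j\partial_x^l(\Phi,\Psi)|\le C_{j,l}\,t_0^{-1-j-l}\ \mbox{ on }I,\qquad
|\partial_t^j\partial_x^l(\Phi,\Psi)|\le C_{j,l}\,e^{-2\kappa(t_0+|x|)}\ \mbox{ off }I .
$$
Hence each $E_k(t_0)$ is bounded uniformly in $t_0$. Also $K$ and $\theta$ can be chosen independently of $t_0$. By Remarks 3 and 4,
$$
|B_+(\ln(ct_0))-F(\ln(ct_0))|\le Ct_0^{-1/4},
$$
with $C$ independent of $t_0$. Since $B_+(\ln(ct_0))=\frac12t_0\Psi(0,t_0)=1$, we have $F\not\equiv0$ for large $t_0$.

\medskip
{\it (b) The free boundary.} As in \cite{HSW}, the condition (1.4) is an ordinary differential equation for the boundary value of $v$:
$$
\frac{d}{dt}\,g(v(0,t))=p(v(0,t))-p(v_m).
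\eqno(6.2)
$$
Since $p'<0<g'$, the function $\beta(t)=v(0,t)-V_2(-s_2t)$ decays exponentially with all its derivatives. In the proof we use the corrected profile
$$
\bar v=V_2+\beta(t)e^{-x},\qquad\bar u=U_2-\beta'(t)e^{-x}.
$$
The correction does not affect the assertions. We may assume that $\beta$ is small, either by (2.15) or by starting from a later time.

Define the anti-derivatives by (2.7). Then (3.2) holds with
$$
r=p(V_2)-p(\bar v)+[g(\bar v)-g(V_2)]_t-\beta''e^{-x},
$$
which satisfies (3.4) with a smaller $\kappa$. By (2.3) and (2.16),
$$
\phi=G=0,\qquad H=\Psi=-\int_{-\infty}^{-s_2t}(U_2-u_m)\,d\xi-\beta'\qquad\mbox{at }x=0 .
\eqno(6.3)
$$
The field $S$ is tangent to the boundary. So at $x=0$ we have $\phi_k=G_k=0$ and $H_k=O(e^{-\kappa t})$ for all $k$.

Section 4 needs two changes. The first concerns boundary terms. Those in (4.3) are $P\psi$, $P\eta$, $PG_x$ and $\psi G_t$. Those in (4.14) and (4.15) are multiples of $\phi_k\eta_k$, $\phi_kG_{kx}$, $\phi_k\psi_k$ and $\psi_kG_{kt}$. All of them vanish. In (4.2) and (4.13) there remains the term $\Phi_kH_k|_{x=0}$, which is bounded by $C|H_k(0,t)|\,\|\Phi_k\|_1$.

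Secondly, to keep the monotonicity, we take $b=-p'(V_2)$ and replace $|\bar v_t|$ by $|\partial_tV_2|$ in $[Y]$ and (4.12). We keep $Q=P-p'(\bar v)\phi$. This adds the term $(p'(V_2)-p'(\bar v))\phi$ to the equation for $H$. It contributes $C|\beta|\,\|H\|\,\|\phi\|$ to (4.2), and $Ce^{-\kappa t}(\tilde\sigma+|\phi_k|+|\phi_{kx}|)$ to (4.12).

In the proof of Proposition 4.2, all these new terms are of the form ${\cal R}$. Under (2.15), (6.2) and (6.3) give
$$
\int_{t_0}^\infty\big(\|r\|_1+|\beta|+|H(0,t)|\big)\,dt\le C\e_0,
$$
so the left side of (4.4) is still bounded by $C\e_0^2$. Thus Theorem 2.2 and Proposition 4.2 remain valid.

In Section 5 we take $\Omega_0=\{0\le x\le s_2t-\ell\}$, omit $\Omega_1$ and $a_1$, and put $\chi=\zeta(y)(v_+-V_2)/d_2$. The estimate (5.5) needs no condition at $x=0$. The first edge is now $x=0$, with $\lambda_1=0$. The reflection law (5.10) holds there, because $A_+-A_-=t\Psi(0,t)$ is negligible by (6.3). The rest of the argument is unchanged, and gives
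$$
\int_0^\Lambda F\,d\tau=\lim_{t\to\infty}\int_0^\infty\Phi\,dx=-\lim_{t\to\infty}\int_0^\infty x(v-V_2)\,dx .
$$
By (2.16), $\int_0^\infty x(v-v_+)dx+\frac12s_2^2d_2t^2$ is constant in time. By (2.3), the same expression with $V_2$ in place of $v$ tends to $\int\xi(V_2-V_2^0)d\xi$. So the limit is the number $M$ in (2.17). \hfill$\Box$

\section{The Local Existence}

We prove Proposition 4.1 by standard arguments. They also cover the free boundary problem with compatible data. In that case $v(0,t)$ is known in advance from (6.2), and the boundary condition becomes $\psi_x(0,t)=0$. The equations are
$$
\phi_t=\psi_x,\qquad\psi_t-(g'(v)\psi_x)_x=\big[(g'(v)-g'(\bar v))\bar v_t-P+r\big]_x .
\eqno(7.1)
$$

{\it Existence and continuation.} Given $\tilde\psi$ in a ball of $C_tH^1\cap L^2_tH^2$, define $\phi$ by $\phi_t=\tilde\psi_x$ and solve the second equation, which is then linear in $\psi$. Suppose that $v$ stays in a compact set and $\|\phi\|_1$ is bounded. Multiplying by $\psi-\psi_{xx}$ and using $\|\psi_x\|_{L^\infty}^2\le2\|\psi_x\|\|\psi_{xx}\|$, we get
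$$
\frac{d}{dt}\|\psi\|_1^2+\nu\|\psi_x\|_1^2\le C(1+\|\psi\|_1^2).
\eqno(7.2)
$$
So a suitable ball is preserved on a short time interval of length $T$. For two elements of the ball, the difference of the functions $\phi$ is bounded in $L^\infty_tL^2$ by $T^{1/2}$ times the difference of the functions $\tilde\psi$ in $L^2_tH^1$. Since $\psi_x\in L^2_tL^\infty$, the map is a contraction in $L_t^\infty L^2\cap L^2_tH^1$ for small $T$. This gives a unique strong solution, with $T$ depending only on $\inf v_0$ and $\|(\phi,\psi)(t_0)\|_1$. The continuation criterion follows from (7.2).

\medskip
{\it Smoothness.} Let $C^\gamma$ be the parabolic H\"older space of order $\gamma$ on a closed strip $t_0\le t\le T<T^*$. The strong solution belongs to $C^{1/2}$. Suppose $v,u\in C^\gamma$ with $\gamma=j+\frac12$. The function $h=u-g(v)_x$ solves the linear ordinary differential equation
$$
h_t=\frac{p'(v)}{g'(v)}\,(h-u)
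$$
with smooth initial value. So $h\in C^\gamma$, and hence $v_x\in C^\gamma$. The equation
$$
u_t=g'(v)u_{xx}+g''(v)v_xu_x-p'(v)v_x
$$
is then linear and uniformly parabolic in $u$, with coefficients and source in $C^\gamma$. With smooth compatible data, its Cauchy or Neumann problem has a solution in $C^{\gamma+2}$ \cite[Chapter IV, \S5]{LSU}. This solution equals $u$, by an $L^2$ estimate with the weight $e^{-|x|}$. Then $v_t=u_x$ gives $v\in C^{\gamma+1}$. By induction, all derivatives of $(v,u)$ are bounded on the strip.

\medskip
{\it Localization.} Let $0<\theta'<\min\{\theta_0,\kappa_0,\kappa\}$ and $w=\min\{e^{2\theta'|x|},J\}$. Multiply (7.1) by $w\phi$ and $w\psi$. Since $|w_x|\le2\theta'w$, we obtain
$$
\frac{d}{dt}\int w(\phi^2+\psi^2)\,dx\le C\int w(\phi^2+\psi^2+r^2)\,dx,
$$
with $C$ independent of $J$. Letting $J\to\infty$, we see that $e^{\theta'|x|}(\phi,\psi)$ is bounded in $L^2$ on the strip. Interpolation on unit intervals with the bounds on higher derivatives shows that every $x$-derivative of $(\phi,\psi)$ is $O(e^{-\theta'|x|/2})$. The same follows for the time derivatives from (7.1). \hfill$\Box$

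\end{document}
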